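\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\tK}{\tilde K}

\begin{document}
\begin{center}
{\Large\bf Renormalization Group Method and Positive Kinetic Equations to All Orders: role of a curved initial time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Carried beyond the Fokker-Planck order, the renormalization group (RG) method gives equations with higher derivatives, which do not keep probabilities positive. It is proved that this defect can be removed at every order by a change of the slow variable. The systems treated are the Langevin equation with a rapidly mixing, non-Gaussian multiplicative noise and the Kramers equation with a non-uniform temperature. The coefficients are smooth and bounded, and the limiting diffusion is non-degenerate. For every $N$ we construct an autonomous master equation for the slow variable alone, with finitely many jumps and smooth positive rates. Combined with a random displacement at the start, another at the end, and a small time delay, it reproduces the averages of smooth observables with an error $O(\eps^{N+1})$, where $\eps^2$ is the ratio of the time scales. For periodic systems the bound is uniform in time. The main step is to give the initial value on a curved surface in space-time, which turns a Gaussian generator into one of inverse Gaussian type, lying in the interior of the cone of jump moments. For the telegraph noise it is shown that the jumps, the two displacements and the delay are all unavoidable.
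\end{abstract}

\section{Introduction}

A kinetic equation replaces a complicated dynamics by a closed law for the distribution of a few slow variables. Two things are asked of such a law:
(i) It should be accurate to as high an order as one needs in the small parameter $\eps$ which separates the time scales.
(ii) It should describe a Markov process, so that probabilities stay non-negative and the relative entropy of two solutions never increases.

At the lowest order both demands are met by the Fokker-Planck equation \cite{khas,pk}; see \cite{xz} for recent estimates uniform in time. At higher orders they appear to conflict. The cumulant expansion \cite{kubo,vk} and the high-friction expansion \cite{tit} produce derivatives of order higher than two, and by Pawula's theorem \cite{pawula} such a differential operator does not generate a Markov process. Nor is truncation the only cause. For the telegraph noise the coefficient of the fourth derivative is negative, whereas in a master equation it is a fourth moment of the jumps.

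Hatta and Kunihiro \cite{hk} derived kinetic equations by the RG method \cite{cgo,efk}. They obtained the Fokker-Planck equation from the second order of the Langevin problem and carried the adiabatic elimination to the fourth order, both formally. Their formulation brings out two choices which enter the derivation:\\
(1) The initial value, which they put on the averaged distribution.\\
(2) The initial time $t_0$, which is arbitrary but common to all points of the state space.

In this paper we show that (i) and (ii) can be met together, at every order, if both choices are relaxed. We give the initial value on a surface $t=t_0-\eps\varphi(x)$. After one further correction, the RG equation then agrees to any prescribed order with a master equation, whose generator is
\begin{equation}\label{G}
G_\eps f(x)=\eps^{-2}\sum_j w_j(x,\eps)\,[f(x+\eps z_j)-f(x)],\qquad w_j>0 .
\end{equation}
The sum is finite and the vectors $z_j$ are fixed. All derivatives of the rates are bounded uniformly in $\eps$, so no fast variable is hidden in their fine structure. The average $T_tf(x)$ of an observable $f$ in the original dynamics started at $x$ will be shown to satisfy
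\begin{equation}\label{intro}
T_tf=I_\eps\, e^{(t-c\eps)G_\eps}J_\eps f+O(\eps^{N+1}),
\end{equation}
where $I_\eps$ and $J_\eps$ are Markov kernels. The precise statements are Theorems 1 and 2.

The idea of repairing a reduced equation by changing its variables is not new. Bobylev \cite{bob} used it to stabilize the Burnett equations, Chiba \cite{chiba} to simplify RG equations, and Nathan and Rudner \cite{nr} to obtain a Lindblad equation at the lowest order. The correction of initial values is known as the initial slip \cite{hl}. The closest earlier work is that of Azouit, Chittaro, Sarlette and Rouchon \cite{acsr} on quantum adiabatic elimination. They conjectured that at every order some parametrization makes both the reduced evolution and its embedding in the full system completely positive. This is known up to second order, but Tokieda, Elouard, Sarlette and Rouchon \cite{tesr} refuted it at fourth order for a qubit. Agerskov and Nathan \cite{an} recently obtained time-local quantum equations of exponential accuracy which do not preserve positivity, and asked whether a transformation can restore it at higher orders. For classical systems, Wouters and Gottwald \cite{wg} match Edgeworth corrections by a true stochastic process, which however contains a new fast variable.

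Our theorems answer the classical counterpart of these questions in the affirmative when the slow variable diffuses non-degenerately. We know of no earlier reduction of these models which has arbitrary order, is a continuous-time Markov process and involves the slow variable only. The formal series of \S2 and \S3 are the known ones \cite{vk,tit}; they are derived here because we need their remainders.

In section 2 we treat the Langevin equation, and in section 3 the Kramers equation. Section 4, the core of the paper, converts a generic RG equation into a master equation. In section 5 we construct the two kernels and prove (\ref{intro}). Section 6 deals with the telegraph noise, and section 7 contains a summary. Appendix A proves two facts on convex cones.

\section{From Langevin equation to the all-order RG equation}

In this section we derive the RG equation for a general stationary noise and estimate its error. All operators act on observables; their adjoints act on distributions.

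\subsection{Notation}

Coefficients and observables belong to $C_b^\infty(\R^d)$, the smooth functions which are bounded together with all their derivatives. The {\em periodic case} is that in which they are also $2\pi$-periodic in each coordinate. We fix a final time $t_*$, which is finite in general and is $\infty$ in the periodic case. Put
\[
|f|_k=\sum_{1\le|\alpha|\le k}\sup_x|\pd^\alpha f(x)| .
\]
We write $O_f(\eps^n)$ for a quantity bounded by $C\eps^n|f|_k$ for small $\eps$, with $C$ and $k$ independent of $f,\eps,x$ and of $t$ in the stated range.

A {\em series} is a formal sum $X=\sum_{n\ge0}\eps^nX_n$ of differential operators $X_n=\sum_\alpha X_{n,\alpha}(x)\pd^\alpha$, and $[X]_N$ is its part of order at most $\eps^N$. We write $X\in\cD^r$ if each $X_n$ has order at most $n+r$. A {\em gauge} is a series $S$ with $S_0=1$ and $S1=1$. A series $K$ is {\em admissible} if $K\in\cD^2$, $K1=0$, and the second-order part $\sum D_{ij}(x)\pd_i\pd_j$ of $K_0$ has a uniformly positive definite symmetric matrix $D$.

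\subsection{The RG method for a generic noise}

In the microscopic time $\tau=t/\eps^2$, the Langevin equation reads
\begin{equation}\label{lang}
\frac{dx}{d\tau}=\eps\sum_i R_i(\tau)g_i(x)+\eps^2h(x).
\end{equation}
The noise $R$ has finitely many components. It is measurable and stationary, with mean zero and finite moments of all orders. Let $\alpha(r)$ be the supremum of $|{\rm Prob}(a\cap b)-{\rm Prob}(a){\rm Prob}(b)|$ over events $a$ determined by the noise up to time $0$ and events $b$ determined by it from time $r$ on. We assume that $\alpha(r)$ decays {\em rapidly}, i.e., faster than every power. The noise need not be Gaussian or Markovian. Finally we assume that
\begin{equation}\label{ell}
D=\frac12\sum_{i,j}(\Gamma_{ij}+\Gamma_{ji})\,g_i\otimes g_j,\qquad
\Gamma_{ij}=\int_0^\infty\la R_i(0)R_j(r)\ra\, dr,
\end{equation}
is uniformly positive definite.

Let $\la\cdot\ra_s$ be the average conditioned on the noise up to time $s$. We shall use the mixing inequality (\cite{mcl}, Lemma 2.1): if $\xi$ is determined by the noise from time $r\ge s$ on, then for $q\ge1$
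\begin{equation}\label{mix}
\|\la\xi\ra_s-\la\xi\ra\|_{L^q}\le 6\,\alpha(r-s)^{1/(2q)}\|\xi\|_{L^{2q}} .
\end{equation}

Put $V(\tau)=\eps\sum_iR_i(\tau)g_i\cdot\nabla+\eps^2h\cdot\nabla$. The naive perturbation series with initial time $s$ is defined by
\[
U(s,\tau)=1+\int_s^\tau V(r)U(r,\tau)\,dr ,
\]
and it satisfies $\pd_\tau U=UV(\tau)$. Its $n$-th coefficient is a combination of finitely many products of at most $n$ of the vector fields. The scalar weights in this combination are $O((1+\tau-s)^n)$ in every $L^q$. Below, estimates of random operators refer to such weights.

We use $U$ only on the mesoscopic interval
\[
\ell=\eps^{-1/2},\qquad\mbox{that is,}\qquad t_1=\eps^2\ell=\eps^{3/2}.
\]
Iterating $\frac{d}{d\tau}f(x(\tau))=(V(\tau)f)(x(\tau))$ a total of $m+1$ times gives
\begin{equation}\label{dyson}
f(x(s+\ell))=([U(s,s+\ell)]_mf)(x(s))+{\rm remainder}.
\end{equation}
The remainder is bounded by $|f|_{m+1}$ times a random variable which does not depend on $f$ and is $O((\eps\ell)^{m+1})=O(\eps^{(m+1)/2})$ in every $L^q$.

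We now look for a non-random series $\cK$ which removes the secular terms. Put
\[
Y(s,\tau)=U(s,\tau)(V(\tau)-\cK),\qquad Z(s,\tau)=\la Y(s,\tau)\ra_s ,
\]
and determine $\cK$ order by order from
\begin{equation}\label{Kdef}
\cK=\la V(\tau)\ra+\int_{-\infty}^\tau\la V(r)Z(r,\tau)\ra\,dr .
\end{equation}
We claim that each coefficient of $Z(s,\tau)$ decays rapidly with $\tau-s$ in every $L^q$. The zeroth coefficient vanishes. Suppose the claim holds below order $n$. Since $V=O(\eps)$, the integral in (\ref{Kdef}) converges at order $n$ and defines $\cK_n$, which is independent of $\tau$ by stationarity. From $Y(s,\tau)=V(\tau)-\cK+\int_s^\tau V(r)Y(r,\tau)dr$ we obtain
\begin{equation}\label{Zeq}
Z(s,\tau)=\Delta_sV(\tau)+\int_s^\tau\Delta_s[V(r)Y(r,\tau)]\,dr-\int_{-\infty}^s\la V(r)Z(r,\tau)\ra\,dr,
\end{equation}
where $\Delta_s\xi=\la\xi\ra_s-\la\xi\ra$. At order $n$, the first term and the part $r>(s+\tau)/2$ of the second decay rapidly by (\ref{mix}). In the remaining part of the second term we may replace $Y$ by $Z$, by conditioning first at time $r$. This part and the third term then decay rapidly by the induction hypothesis and H\"older's inequality. The claim is proved.

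The recursion gives $\cK_0=\cK_1=0$ and
\[
\cK_2=h\cdot\nabla+\sum_{i,j}\Gamma_{ij}(g_i\cdot\nabla)(g_j\cdot\nabla),
\]
which is the usual Fokker-Planck generator. Each $\cK_n$ has order at most $n$ and annihilates constants. Hence $K=\eps^{-2}\cK$ is admissible.

Two consequences follow. First, for $\tau\ge\ell$ apply (\ref{dyson}) with $s=\tau-\ell$ to the function $(V(\tau)-[\cK]_m)f$. Since $x(s)$ is determined by the noise up to $s$,
\[
\frac{d}{d\tau}\la f(x(\tau))\ra-\la([\cK]_mf)(x(\tau))\ra
=\la([Z(s,\tau)]_mf)(x(s))\ra+O_f(\eps^{(m+1)/2}).
\]
The term with $Z$ is smaller than every power of $\eps$. Taking $m=2N+5$, we find for $T_tf(x)=\la f(x(t/\eps^2))\ra$, $x(0)=x$, the RG equation
\begin{equation}\label{a}
\pd_tT_tf=T_t[K]_Nf+O_f(\eps^{N+1}),\qquad t\ge t_1 .
\end{equation}

Secondly, $\bar U(\tau)=\la U(0,\tau)\ra$ obeys $\pd_\tau\bar U-\bar U\cK=\la Z(0,\tau)\ra$. Therefore each coefficient of $\bar U(\tau)-Ae^{\tau\cK}$ decays rapidly, where
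\begin{equation}\label{A}
A=1+\int_0^\infty\la Z(0,r)\ra e^{-r\cK}dr
\end{equation}
is a gauge in $\cD^0$ with $A_1=0$. By (\ref{dyson}) with $s=0$ and $m$ arbitrary,
\begin{equation}\label{b}
T_{t_1}f\sim Ae^{t_1K}f .
\end{equation}
This means that the right-hand side, arranged in powers of $\eps^{1/2}$ and stopped before $\eps^n$, has the error $O_f(\eps^n)$ for every $n$.

\subsection{From the local to the global solution}

For any admissible $K$, let $v(t)=e^{tK}f=\sum\eps^nv_n(t)$ denote the formal solution of $\pd_tv=Kv$, $v(0)=f$:
\[
v_0=e^{tK_0}f,\qquad v_n(t)=\sum_{j=1}^n\int_0^te^{(t-s)K_0}K_jv_{n-j}(s)\,ds .
\]
We use the standard parabolic estimate $|e^{tK_0}f|_r\le C_re^{\lambda_rt}|f|_r$, obtained by differentiating the equation and using the maximum principle. In the periodic case one may take $\lambda_r<0$, because the oscillation of $e^{tK_0}f$ decays exponentially and $e^{K_0}$ maps $C^0$ boundedly into $C^r$. Since $K_j1=0$, only derivatives of $v_{n-j}$ enter the integrand. Induction on $n$ thus gives
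\begin{equation}\label{par}
\sup_{t\le t_*}|v_n(t)|_r+\int_0^{t_*}|v_n(t)|_r\,dt=O_f(1).
\end{equation}

By (\ref{a}), the $s$-derivative of $T_s[v(t-s)]_N$ is bounded by $C\eps^{N+1}\sum_{n\le N}|v_n(t-s)|_k$ for $s\ge t_1$. Integrating and using (\ref{par}),
\[
T_tf=T_{t_1}[v(t-t_1)]_N+O_f(\eps^{N+1}).
\]
Insert (\ref{b}) and expand $v(t-t_1)$ about $t$ by Taylor's formula. As $\pd_t^jv=K^jv$, the remainders are controlled by (\ref{par}), and the factors $e^{t_1K}$ and $e^{-t_1K}$ cancel. We arrive at
\begin{equation}\label{exp}
T_tf=[Ae^{tK}f]_N+O_f(\eps^{N+1}),\qquad \eps^{3/2}\le t\le t_* .
\end{equation}
Only (\ref{a}) and (\ref{b}) were used in this subsection.

\section{Adiabatic elimination of the velocity in Kramers equation}

We next establish (\ref{exp}) for the example of \cite{hk}, in any dimension. A particle with friction $\gamma=1/\eps$ feels a force $F(x)$ and a temperature $\Theta(x)$, with $\inf\Theta>0$. In the microscopic time $\tau=t/\eps^2$, the generator of its position $x$ and velocity $y$ is $L_0+\eps L_1$, where
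\begin{equation}\label{kram}
L_0=-y\cdot\nabla_y+\Theta(x)\nabla_y^2,\qquad L_1=y\cdot\nabla_x+F(x)\cdot\nabla_y .
\end{equation}
The initial velocity is Maxwellian at the local temperature, and $P$ denotes the average over this Maxwellian. It\^o's formula shows that all moments of $y(\tau)$ are bounded uniformly in $\tau$ and $\eps\le1$.

Consider observables $\Phi=\sum_\beta\Phi_\beta(x)y^\beta$ which are polynomials in $y$. On them $e^{\tau L_0}-P$ is a finite sum of Hermite projections multiplied by $e^{-j\tau}$, $j\ge1$, and these projections depend polynomially on $\Theta$. The naive series is
\[
U(\tau)=e^{\tau L_0}+\eps\int_0^\tau e^{(\tau-r)L_0}L_1U(r)\,dr .
\]
Its term $U_n(\tau)\Phi$ is a polynomial in $y$ with coefficients $O((1+\tau)^n)$. The process $([U(\tau-r)]_m\Phi)(x(r),y(r))$ has the drift $\eps^{m+1}L_1U_m(\tau-r)\Phi$. Hence, for $s=\tau-\ell\ge0$,
\begin{equation}\label{dyson2}
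\la\Phi(x(\tau),y(\tau))\ra=\la([U(\ell)]_m\Phi)(x(s),y(s))\ra+O(\eps^{(m+1)/2}).
\end{equation}
Errors for $\Phi$ are always bounded in terms of finitely many $C^k$ norms of the $\Phi_\beta$.

Define a series $B\Phi$ of functions of $x$ alone, order by order, by
\[
Z^\Phi(\tau)=U(\tau)(\Phi-B\Phi),\qquad B\Phi=P\Phi+\eps\int_0^\infty PL_1Z^\Phi(r)\,dr .
\]
The counterpart of (\ref{Zeq}) is
\[
Z^\Phi(\tau)=(e^{\tau L_0}-P)\Phi+\eps\int_0^\tau(e^{(\tau-r)L_0}-P)L_1Z^\Phi dr-\eps\int_\tau^\infty PL_1Z^\Phi dr .
\]
By induction, the integrals converge and each coefficient of $Z^\Phi$ decays like $e^{-\tau}$ times a polynomial in $\tau$. Each factor $L_1$ carries at most one $x$-derivative, so
\begin{equation}\label{B}
B\Phi=\sum_\beta B^\beta\Phi_\beta,\qquad B^\beta\in\cD^0,\quad B^\beta_0=Py^\beta,\quad B^0=1 .
\end{equation}
Applying (\ref{dyson2}) to $\Phi-[B]_m\Phi$ with $m$ large, we get for every $N$
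\begin{equation}\label{slave}
\la\Phi(x(\tau),y(\tau))\ra=T_t[B]_N\Phi+O(\eps^{N+1}),\qquad t=\eps^2\tau\ge t_1 .
\end{equation}

Now put $\cK f=\eps B(y\cdot\nabla f)$. For $\Phi=y\cdot\nabla f$ the lowest term of $Z^\Phi$ is $e^{-\tau}\Phi$. Thus $\cK_1=0$ and $\cK_2=\Theta\nabla^2+F\cdot\nabla$, the Smoluchowski generator, and $K=\eps^{-2}\cK$ is admissible. Since $\frac{d}{d\tau}\la f\ra=\eps\la y\cdot\nabla f\ra$, Eq.~(\ref{slave}) at order $N+1$ gives (\ref{a}).

Furthermore, $\bar U(\tau)f=PU(\tau)f$ obeys $(\pd_\tau\bar U-\bar U\cK)f=\eps PZ^{y\cdot\nabla f}$. We define $A$ as in (\ref{A}) with this right-hand side in place of $\la Z\ra$. Then (\ref{dyson2}) with $\Phi=f$ and $s=0$ gives (\ref{b}). All these remainders involve only derivatives of $f$. Therefore (\ref{exp}) holds for the Kramers equation as well.

\section{From the RG equation to a master equation}

In this section $K$ is an arbitrary admissible series and $N\ge0$ is fixed. We construct a gauge $S$ such that $S^{-1}KS$ agrees with a generator (\ref{G}) through order $\eps^N$.

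\subsection{Symbols and the cone of jump moments}

The symbol of $X\in\cD^r$ is the formal power series
\[
\sigma_r(X)(x,p)=\sum_{n\ge0}\ \sum_{|\alpha|=n+r}X_{n,\alpha}(x)p^\alpha .
\]
Let $X\in\cD^r$ and $X'\in\cD^{r'}$ have symbols $a$ and $a'$. By Leibniz' rule, $XX'\in\cD^{r+r'}$ has the symbol $aa'$, and $[X,X']\in\cD^{r+r'-1}$ has the symbol
\[
\{a,a'\}=\nabla_pa\cdot\nabla_xa'-\nabla_xa\cdot\nabla_pa' .
\]
Also $\eps X\in\cD^{r-1}$ has the symbol $a$. We write $H=\sigma_2(K)=p\cdot Dp+O(p^3)$.

Let $\cP$ be the space of real polynomials in $p$ of degree at most $N+2$ with no constant term. A symbol at a given $x$ is regarded as an element of $\cP$ by truncation. A jump by $\eps z$ contributes the polynomial
\[
e_z(p)=\sum_{j=1}^{N+2}\frac{(p\cdot z)^j}{j!} .
\]
Let $\cC\subset\cP$ be the closed convex cone generated by all the $e_z$. It is invariant under invertible linear changes of $p$. Letting $\delta\to0$ in $e_{\pm\delta z}/\delta$ and in $(e_{\delta z}+e_{-\delta z})/\delta^2$, we see that $\cC$ contains all linear forms and all non-negative quadratic forms.

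We call the distance from $E\in\cP$ to the complement of $\cC$ the {\em depth} of $E$. The depth is Lipschitz continuous and positively homogeneous, and it does not decrease when an element of $\cC$ is added. Our aim is to give the symbol of $S^{-1}KS$ a depth bounded below uniformly in $x$.

\subsection{Tilt of the initial time}

For $\varphi\in C_b^\infty$, solve order by order in $\eps$
\begin{equation}\label{flow}
\pd_sK(s)=\eps[K(s),\varphi]K(s),\qquad \pd_sS(s)=\eps S(s)\varphi K(s),
\end{equation}
with $K(0)=K$ and $S(0)=1$. The rules of \S4.1 show inductively that $K(s)\in\cD^2$. Moreover $K(s)1=0$ and $K_0$ is unchanged. So $K(s)$ is admissible and $S(s)$ is a gauge. Direct differentiation gives $\pd_s(S(s)K(s)S(s)^{-1})=0$. Thus $K(1)=S_\varphi^{-1}KS_\varphi$ with $S_\varphi=S(1)$.

The meaning of this gauge is simple. If $\pd_tv=Kv$, then $\tilde v=S(s)^{-1}v$ satisfies $\pd_s\tilde v=-\eps\varphi\,\pd_t\tilde v$. Hence $(S_\varphi^{-1}v)(t,x)$ is the Taylor series of $v(t-\eps\varphi(x),x)$: the new variable is the old solution read on a curved surface.

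The symbol $E$ of $K(s)$ obeys $\pd_sE=E\,\nabla\varphi\cdot\nabla_pE$, which determines it degree by degree. The implicit equation $E=H(x,p+sE\nabla\varphi)$ has a unique formal solution $E=O(p^2)$, and implicit differentiation shows that this solution obeys the same initial value problem. The symbol of $S_\varphi^{-1}KS_\varphi$ is therefore given by
\begin{equation}\label{tilt}
E=H(x,\,p+E\,\nabla\varphi(x)).
\end{equation}
The same substitution occurs when the diffusion equation is Lorentz-boosted; see \cite{gav}.

Consider first the Gaussian case
\begin{equation}\label{gauss}
E=(p+Eq)\cdot D(p+Eq),\qquad q\ne0 .
\end{equation}
By a linear change of $p$ we may take $D=1$ and $q=(a,0,\dots,0)$ with $a>0$. Writing $p=(p_1,p_\perp)$ and solving the quadratic equation,
\[
E=\frac{1-2ap_1-\sqrt{1-u}}{2a^2},\qquad u=4ap_1+4a^2|p_\perp|^2 .
\]
For $u<1$ one has
\[
1-\sqrt{1-u}=\frac1{2\sqrt\pi}\int_0^\infty(e^{ur}-1)\,e^{-r}r^{-3/2}dr .
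\]
Here $e^{ur}$ is the average of $e^{p\cdot z}$ for $z=(4ar,\,a\sqrt{8r}\,\zeta)$, where $\zeta$ is a standard Gaussian vector in $\R^{d-1}$. Let $\nu$ be the measure induced on $z$ when $r$ has the weight $(4\sqrt\pi a^2)^{-1}e^{-r}r^{-3/2}dr$. Then $\int z_1\,d\nu=1/a$, and for small $p$
\begin{equation}\label{ig}
E=\int(e^{p\cdot z}-1-p\cdot z)\,\nu(dz).
\end{equation}
This is the classical L\'evy measure of an inverse Gaussian process together with a Brownian motion subordinated to it \cite{bn}.

The measure $\nu$ has finite moments of all orders $\ge2$, and it has a positive density on the half-space $z_1>0$. By Appendix A, {\em the solution of (\ref{gauss}) lies in the interior of $\cC$ whenever $q\ne0$}, however large $N$ may be.

\subsection{Critical points of the tilt}

The gradient of a bounded $\varphi$ cannot stay away from zero, so a second transformation is needed. Take $\varphi_0=\sum_i\cos x_i$, whose critical points form the lattice $\pi\mathbb{Z}^d$. Let $E^0(x,p)$ solve (\ref{gauss}) with $D=D(x)$ and $q=\nabla\varphi_0(x)$. On the lattice $E^0=p\cdot Dp$, so $E^0\in\cC$ at every $x$.

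Choose any $W$ in the interior of $\cC$. Write its part of degree $\ge3$ as $\sum_jp_jW_j(p)$ with $W_j=O(p^2)$, and put
\begin{equation}\label{chi}
\chi(x,p)=\frac14\sum_{i,j}\sin(2x_i)\,(D^{-1})_{ij}(x)\,W_j(p).
\end{equation}
On the lattice we have $\nabla_p\chi=0$, $\pd_{x_i}\chi=\frac12\sum_j(D^{-1})_{ij}W_j$ and $\nabla_pE^0=2Dp$. Hence $\{E^0,\chi\}=\sum_jp_jW_j$ there.

Choose $b>0$ so large that $b\,p\cdot D(x)p$ dominates the quadratic part of $W$ for all $x$, and put
\[
Q=bE^0+\{E^0,\chi\}.
\]
On the lattice, $Q-W$ is a linear form plus a non-negative quadratic form, so $Q$ is at least as deep as $W$. By uniform continuity there are $\kappa,r_0>0$ such that $Q$ has depth at least $\kappa$ within distance $r_0$ of the lattice.

The operation ${\rm ad}\,E=\{E,\chi\}$ raises the degree in $p$. Thus $\exp(\delta\,{\rm ad})$ is a finite sum after truncation, and uniformly in $x$
\begin{equation}\label{Ed}
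E^\delta\equiv\exp(\delta\,{\rm ad})E^0=(1-b\delta)E^0+\delta Q+O(\delta^2).
\end{equation}
Within distance $r_0$ of the lattice, the depth of $E^\delta$ is at least $\kappa\delta-O(\delta^2)$. Elsewhere the pair $(D,\nabla\varphi_0)$ stays in a compact set of pairs with $D>0$ and $q\neq0$. There $E^0$ has depth bounded below by \S4.2, and $E^\delta=E^0+O(\delta)$. We can therefore fix a small $\delta>0$ for which $E^\delta$ has depth bounded below on all of $\R^d$.

\subsection{The non-Gaussian terms and the jump rates}

We return to the full symbol $H$ and make the tilt steep. Let $E$ solve (\ref{tilt}) with $\varphi=\Lambda\varphi_0$, and put $\hat E(x,p)=\Lambda^2E(x,p/\Lambda)$. Then
\[
\hat E=H_\Lambda(x,\,p+\hat E\,\nabla\varphi_0),\qquad H_\Lambda(x,p)=\Lambda^2H(x,p/\Lambda).
\]
As $\Lambda\to\infty$, each coefficient of $H_\Lambda$ tends to that of $p\cdot Dp$, uniformly with all its $x$-derivatives. The coefficients of $\hat E$ are polynomials in those of $H_\Lambda$ and in $\nabla\varphi_0$, so $\hat E\to E^0$ in the same sense. We fix $\Lambda$ so large that $\exp(\delta\,{\rm ad})\hat E$ still has depth bounded below. Neither $\delta$ nor $\Lambda$ depends on $\eps$.

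Now define
\begin{equation}\label{S}
X=\frac{\delta}{\eps\Lambda}\,\chi(x,\eps\Lambda\nabla),\qquad S=S_{\Lambda\varphi_0}\,e^X,\qquad \tK=S^{-1}KS ,
\end{equation}
with derivatives standing to the right of the coefficients. We have $X\in\cD^1$, $X_0=0$ and $X1=0$, and the symbol of $X$ is $\delta\Lambda^{-1}\chi(x,\Lambda p)$. Expanding $e^{-X}(\cdot)e^X$ in commutators, we see that $\tK$ is admissible and that
\[
\sigma_2(\tK)(x,p)=\Lambda^{-2}\big(\exp(\delta\,{\rm ad})\hat E\big)(x,\Lambda p).
\]
This rescaling maps $\cC$ onto itself. So the truncated symbol of $\tK$ stays in a compact subset of the interior of $\cC$.

Because the symbol is interior, the lower-order terms can be included too. Write $[\tK]_N=\eps^{-2}\mu(x,\eps;\eps\nabla)$, where
\[
\mu(x,\eps;p)=\sum_{n\le N}\ \sum_{1\le|\alpha|\le n+2}\eps^{\,n+2-|\alpha|}\tK_{n,\alpha}(x)p^\alpha\ \in\cP .
\]
This is a polynomial in $\eps$ which reduces to the truncated symbol at $\eps=0$. Hence it stays in a compact subset of the interior of $\cC$ for $0\le\eps\le\eps_0$. By Appendix A there are finitely many $z_j$ and smooth positive functions $\omega_j$ with $\mu=\sum_j\omega_j(\mu)e_{z_j}$ on that subset.

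We take $w_j=\omega_j(\mu(x,\eps))$ in (\ref{G}). Taylor's formula of order $N+2$ then reproduces $[\tK]_Nf$, with a remainder at most $C\eps^{N+1}|f|_{N+3}$. We have proved our first main result.

\begin{theorem}
For every admissible $K$ and every $N\ge0$ there are a gauge $S$ and a generator $G_\eps$ of the form (\ref{G}) such that $\tK=S^{-1}KS$ is admissible and
\begin{equation}\label{thm1}
G_\eps f=[\tK]_Nf+O_f(\eps^{N+1}).
\end{equation}
The rates belong to $C_b^\infty(\R^d\times[0,\eps_0])$ and are bounded below by a positive constant. If $K$ is periodic, so are $S$ and the rates.
\end{theorem}

The bound on the orders of $K_1,K_2,\dots$ serves only to make the jumps of size $\eps$. If these orders are arbitrary, put $\eps=\eta^r$. For a large integer $r$, $[K]_N$ is admissible as a series in $\eta$, and the theorem applies with jumps of size $\eta$.

\section{Role of the initial condition}

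By (\ref{exp}), the true evolution is $AS\,e^{t\tK}S^{-1}$ to all orders. The outer factors are not positive operators. In this section we make them positive by transferring to them a short piece of the time evolution.

\subsection{The initial and final displacements}

Consider the series $Y$ for which $Y_n$ has order at most $2n$. They form an algebra, on which
\[
\hat\sigma(Y)=\sum_n\sum_{|\alpha|=2n}Y_{n,\alpha}p^\alpha
\]
is multiplicative. For $Y\in\cD^0$ we have $\hat\sigma(Y)=Y_0$; in particular $\hat\sigma(A)=1$. For $Y\in\cD^1$ with $Y_0=0$ only $n=1$ contributes, so $\hat\sigma(Y)$ is a quadratic form. This applies to $X$, to $\eps\tK$ and to $\eps\varphi K(s)$. By (\ref{flow}) and (\ref{S}) it follows that $\hat\sigma(S)=\exp(p\cdot a_S(x)p)$ with a bounded symmetric matrix $a_S$.

Define the gauges
\begin{equation}\label{IJ}
I=AS\,e^{c\eps\tK/2},\qquad J=e^{c\eps\tK/2}S^{-1}.
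\end{equation}
For them $\hat\sigma=\exp(p\cdot ap)$, with $a=\frac c2D+a_S$ and $a=\frac c2D-a_S$ respectively. We fix $c>0$ so large that both matrices are uniformly positive definite.

Put $\eta=\sqrt\eps$ and write $[J]_N=\mu_J(x,\eta;\eta\nabla)$, where
\[
\mu_J=\sum_{n\le N}\sum_{|\alpha|\le2n}\eta^{2n-|\alpha|}J_{n,\alpha}(x)p^\alpha .
\]
At $\eta=0$ this is the Taylor polynomial of degree $2N+1$ of $\exp(p\cdot ap)$. In other words, it is the average of $\sum_{j=0}^{2N+1}(p\cdot z)^j/j!$ over the Gaussian with covariance $2a(x)$. By Appendix A, for small $\eta$ it stays in a compact subset of the interior of the cone generated by these polynomials. It is thus a combination of finitely many of them with smooth positive weights $\pi_l(x,\eta)$. The constant term gives $\sum_l\pi_l=1$. By Taylor's formula, the Markov kernel
\begin{equation}\label{kick}
J_\eps f(x)=\sum_l\pi_l(x,\sqrt\eps)\,f(x+\sqrt\eps\,z'_l)
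\end{equation}
satisfies $J_\eps f=[J]_Nf+O_f(\eps^{N+1})$. The kernel $I_\eps$ is constructed from $I$ in the same way.

For the Kramers equation the last step can also restore the velocity. Fix a degree $n_0$, and treat the series $JB^\beta$, $|\beta|\le n_0$, together. By (\ref{B}), $\hat\sigma(JB^\beta)=(Py^\beta)\exp(p\cdot ap)$. These are the averages of $y^\beta e^{p\cdot z}$ over a non-degenerate Gaussian in $(z,y)$. The same argument therefore gives a Markov kernel into phase space,
\begin{equation}\label{kick2}
\tilde J_\eps\Phi(x)=\sum_l\tilde\pi_l(x,\sqrt\eps)\,\Phi(x+\sqrt\eps\,z''_l,\,y_l)=[JB]_N\Phi+O(\eps^{N+1}),
\end{equation}
for all $\Phi$ of degree at most $n_0$ in $y$.

\subsection{The error estimate}

Let $\psi(t)=e^{t\tK}Jf$ be the formal solution. Its coefficients satisfy (\ref{par}), because $\tK$ is admissible. By (\ref{thm1}), $(\pd_t-G_\eps)[\psi]_N$ is bounded by $C\eps^{N+1}\sum_{n\le N}|\psi_n(t)|_k$. Also $[\psi(0)]_N=J_\eps f+O_f(\eps^{N+1})$. Since $e^{tG_\eps}$ is a contraction in the supremum norm, Duhamel's formula and (\ref{par}) give
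\[
e^{tG_\eps}J_\eps f=[\psi(t)]_N+O_f(\eps^{N+1}).
\]
Apply the contraction $I_\eps$ and expand it. By (\ref{IJ}), $I\psi(t)=Ae^{c\eps K}v(t)$ with $v(t)=e^{tK}f$. Hence
\[
I_\eps e^{tG_\eps}J_\eps f=[Ae^{c\eps K}v(t)]_N+O_f(\eps^{N+1}).
\]
On the other hand, (\ref{exp}) at time $t+c\eps$ and Taylor's formula about $t$ give the same expression for $T_{t+c\eps}f$. For observables depending on the velocity, we apply this to $f=[B]_N\Phi$ and use (\ref{slave}) and (\ref{kick2}). This proves our second main result.

\begin{theorem}
Consider the Langevin equation (\ref{lang}) under the assumptions of \S2.2, or the Kramers equation (\ref{kram}), with coefficients in $C_b^\infty$. For every $N\ge0$ there are a generator $G_\eps$ as in Theorem 1, Markov kernels $I_\eps,J_\eps$ of the form (\ref{kick}), and a constant $c>0$ with the following property. For every $t_*<\infty$ there are $C$ and $k$ such that, for small $\eps$ and all $f\in C_b^\infty$,
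\begin{equation}\label{main}
\sup_{c\eps\le t\le t_*}\ \sup_x\big|T_tf(x)-I_\eps e^{(t-c\eps)G_\eps}J_\eps f(x)\big|\le C\eps^{N+1}|f|_k .
\end{equation}
In the periodic case this holds with $t_*=\infty$. For the Kramers equation, the averages of observables $\Phi(x,y)$ of any prescribed degree in $y$ are given to the same order by $I_\eps e^{(t-c\eps)G_\eps}\tilde J_\eps\Phi$, with the Markov kernel (\ref{kick2}).
\end{theorem}

\section{An example: the telegraph noise}

\subsection{The positive form at second order}

Let $d=1$, $g=1$ and $h=0$ on the circle, and let $R=\pm1$ change sign at unit rate. Then $\bar U$ obeys the telegraph equation $\pd_\tau^2\bar U+2\pd_\tau\bar U=\eps^2\pd_x^2\bar U$ \cite{kac}. Hence $\cK^2+2\cK=\eps^2\pd^2$, with $\pd=\pd_x$, and
\[
K=\tfrac12\pd^2-\tfrac18\eps^2\pd^4+\cdots .
\]
For $N=2$, a symbol $\sum_jm_jp^j/j!$ lies in the interior of $\cC$ exactly when $m_2>0$ and $m_2m_4>m_3^2$. Indeed, the non-negative quartics vanishing at $0$ are $z^2$ times the non-negative quadratics. The symbol of $K$ has $m_4=-3$ and lies outside $\cC$.

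With $q=\varphi'$, Eq.~(\ref{tilt}) gives $E=\frac12p^2+\frac12qp^3+\frac18(5q^2-1)p^4+\cdots$. In this example it is enough to take $S=S_\varphi e^X$ with $\varphi=-2\cos x$ and $X=\frac14\eps^2\sin(2x)\,\pd^3$. Solving (\ref{flow}) to second order, we find
\begin{align*}
[\tK]_2={}&\tfrac12\pd^2+\eps\big(\sin x\,\pd^3+\tfrac12\cos x\,\pd^2\big)\\
&+\eps^2\big\{(\tfrac32\sin^2x+\tfrac38)\pd^4+\tfrac32\sin2x\,\pd^3+(\tfrac12\cos^2x-\sin^2x)\pd^2\big\}.
\end{align*}
Now $m_2=1$, $m_3=6\sin x$ and $m_4=36\sin^2x+9$. Thus $m_2m_4-m_3^2=9$ at every point, and $[\tK]_2$ is the expansion of a master equation.

\subsection{Discussion}

It may seem strange that a homogeneous problem is reduced to an inhomogeneous jump process. We show that this is forced. Let $S=\exp(\eps X_1+\eps^2X_2+\cdots)$ be any periodic gauge, with $X_n$ of arbitrary orders. Then $\tK=S^{-1}KS$ has
\[
\tK_1=[K_0,X_1],\qquad \tK_2=-\tfrac18\pd^4+[K_0,X_2]+\tfrac12[\tK_1,X_1].
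\]
Suppose that some Markov generators on the circle satisfy $G_\eps f=[\tK]_2f+o(\eps^2)$ for each smooth $f$. We use two facts. First, $G_\eps f(x_0)\ge0$ whenever $f\ge0$ and $f(x_0)=0$. Secondly, every coefficient of a commutator with a constant-coefficient operator has mean zero.

Let $j$ be the order of $\tK_1$. If $j\ge5$, take $f=(x-x_0)^4(1+\lambda(x-x_0)^{j-4})^2$ near $x_0$. Then $K_0f(x_0)=0$, so $\tK_1f(x_0)\ge0$ for all real $\lambda$. This quantity is affine in $\lambda$, with a slope proportional to the leading coefficient of $\tK_1$ at $x_0$. That coefficient would have to vanish everywhere, a contradiction. If $j=4$, the choice $f=(x-x_0)^4$ shows that the leading coefficient is non-negative. Having mean zero, it again vanishes.

Suppose next that $j\le2$, including the case $\tK_1=0$. If the highest non-constant coefficient of $X_1$ multiplies $\pd^i$, then $[K_0,X_1]$ has order $i+1$. So $X_1$ is a constant-coefficient operator plus one of order at most one. The coefficient of $\pd^4$ in $\tK_2$ then has the mean $-1/8$, and is negative at some $x_0$. For $f=(x-x_0)^4$ near $x_0$ we get $G_\eps f(x_0)<0$ for small $\eps$, which is impossible.

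Hence $\tK_1$ has order exactly three, and its leading coefficient, having mean zero, is not constant. {\em The reduced process can be neither a diffusion nor translation invariant}, and the coefficient of $\pd^2$ in $X_1$ is not constant. In particular, the choice $S=1$, which takes the averaged distribution as the variable, admits no Markov equation at this order.

The displacements and the delay are forced as well. Suppose that $Ie^{(t-c\eps)\tK}J=Ae^{tK}$ through order $\eps^2$, where the periodic gauges $I,J$ are expansions of Markov kernels and $\tK$ is the expansion of a Markov generator. This identity and its derivative at $t=0$ give $\tK=JKJ^{-1}$ to that order, and $I_1+J_1=cK_0$. By the above, the coefficients of $\pd^2$ in $J_1$ and $I_1$ are not constant. They are non-negative, being the limits of the local mean square displacements divided by $2\eps$, and their sum is $c/2$. Thus $c>0$, and neither displacement can be made uniformly $o(\sqrt\eps)$.

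\section{Summary and Concluding Remarks}

We have shown that the loss of positivity in higher-order RG equations is due to the choice of the slow variable. If the leading term is a non-degenerate Fokker-Planck operator, then at every order some choice turns the RG equation into a master equation. For the Langevin equation with a mixing noise and for the Kramers equation, the maps into and out of the reduced description can be taken positive too. The error is $O(\eps^{N+1})$, uniformly in time for periodic systems.

There is no conflict with Pawula's theorem, since (\ref{G}) has infinitely many Kramers-Moyal terms. Nor is there one with the counterexample of \cite{tesr}, which rests on a constraint on the spectrum of qubit maps. In our setting the gauge contains an arbitrary function of the slow variable, and the gradient of this function supplies the missing jump moments.

The theorems concern smooth observables at one time, and do not identify the paths of the jump process with the original ones. The number of jumps, the constants and the admissible range of $\eps$ depend on $N$, and we have not estimated this dependence. Degenerate diffusion matrices and unbounded coefficients are not covered. It remains open whether a curved initial time can restore complete positivity for quantum systems whose slow variable is continuous and diffusive.

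\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A\quad Interior points and smooth positive weights}

We prove here the two facts on cones used in the text. They are versions of familiar facts from the truncated moment problem and positive cubature. Let $u(z)$ be a polynomial map into a finite-dimensional space, with linearly independent components, and let $\cC$ be the closed convex cone generated by its values. In our applications the components are distinct monomials, up to constant factors.

First, let $\nu$ be a measure with a positive density on some open set, for which $\mu=\int u\,d\nu$ exists. Then $\mu$ is an interior point of $\cC$. Otherwise there would be a linear functional $\lambda\ne0$, non-negative on $\cC$, with $\lambda(\mu)=0$. The non-negative polynomial $\lambda(u(z))$ would vanish $\nu$-almost everywhere, hence identically. This contradicts the independence of the components.

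The same argument applies to the compensated integral (\ref{ig}). There $\cC$ contains both signs of every linear form. So the integrand $e_z-p\cdot z$ lies in $\cC$, and $\lambda$ annihilates $p\cdot z$.

Secondly, let $\Omega$ be a compact subset of the interior of $\cC$. Then there are finitely many $z_j$, and smooth positive functions $\omega_j$ on a neighbourhood of $\Omega$, such that
\begin{equation}\label{sel}
\mu=\sum_j\omega_j(\mu)\,u(z_j).
\end{equation}
To see this, recall that a convex set and its closure have the same interior. Each point of $\Omega$ therefore lies inside a simplex whose vertices are finite non-negative combinations of values of $u$. By compactness, $\Omega$ lies in the interior of the cone generated by finitely many $u(z_j)$, and these span the space.

For $\mu_0\in\Omega$ and small $\theta>0$, the point $\mu_0-\theta\sum_ju(z_j)$ is still in that cone. So $\mu_0$ has a representation with all weights at least $\theta$. Add to these weights a fixed linear right inverse of $(\omega_j)\mapsto\sum_j\omega_ju(z_j)$, applied to $\mu-\mu_0$. This gives positive affine solutions of (\ref{sel}) near $\mu_0$. A smooth partition of unity joins the local solutions, and it preserves both (\ref{sel}) and positivity.

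\end{document}
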